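\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\supp}{supp}

\title[Linear solutions in special groups]{Linear solutions and quadratic isoperimetric functions in special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

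\begin{abstract}
We show that a fixed system of equations and inequations over the fundamental group of a compact virtually special cube complex, whenever it is solvable, has a solution of length linear in its coefficients. Hence these groups satisfy quadratic isoperimetric inequalities for diagrams modelled on any surface, and indeed on any compact 2-complex. Compactness is essential: there is a finitely presented subgroup of a product of free groups in which it is undecidable whether an element is a commutator.
\end{abstract}

\maketitle

\section{Introduction}

The Dehn function of a compact 2-complex $X$ measures the area needed to fill a loop by a disc. Arenas and Wise \cite{AW} introduced the $(g,n)$-isoperimetric function $f_{gn}$, which measures the area needed to fill $n$ loops by a surface of genus $g$. They proved that $f_{gn}$ is linear when $\pi_1X$ is torsion-free hyperbolic, and asked what happens in other classes of groups. To fill loops by a surface is to solve a quadratic equation in $\pi_1X$, and to fill a graph by an arbitrary 2-complex is to solve an arbitrary system of equations. In both cases the underlying problem is to find a short solution. The goal of this paper is to solve that problem, for all systems, in the setting of special cube complexes.

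A group is \emph{virtually cospecial} if it acts properly and cocompactly on a CAT(0) cube complex, and a finite index subgroup acts freely with special quotient in the sense of \cite{HW}. Torsion is allowed. The class contains the right-angled Artin and Coxeter groups, the fundamental groups of compact virtually special cube complexes, and all cubulated hyperbolic groups \cite{Agol}. We write $|g|$ for word length.

\begin{theorem}\label{thm:main}
Let $G$ be virtually cospecial, and let $\Sigma(x_1,\dots,x_k;\,p_1,\dots,p_l)$ be a finite system of equations and inequations. There is a constant $C$ with the following property. For all $p_1,\dots,p_l\in G$, if $\Sigma$ has a solution in $G$, then it has a solution with
\[ |x_1|+\dots+|x_k| \ \leq\ C\big(1+|p_1|+\dots+|p_l|\big). \]
\end{theorem}

For the equation $xp_1x^{-1}=p_2$, this is a linear bound on conjugator length. For $w(x_1,\dots,x_k)=p$, it says that every value of a word map has a preimage of comparable length. For surfaces it answers the question of Arenas and Wise in this class:

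\begin{corollary}\label{cor:surfaces}
Let $X$ be a compact 2-complex with $\pi_1X$ virtually cospecial. For each $g$ and $n$, the $(g,n)$-isoperimetric function for $X$ is at most quadratic.
\end{corollary}

The exponent is optimal, since $f_{01}$ is already quadratic unless $\pi_1X$ is hyperbolic. The full statement is Corollary~\ref{cor:diagrams}. It allows any compact 2-complex in place of the surface, and places no restriction on the boundary. When $\pi_1X$ is also hyperbolic the bound is linear. Thus, for cubulated hyperbolic groups, the hypothesis on torsion in \cite{AW} can be dropped.

The situation changes completely for special cube complexes that are not compact, even when their fundamental groups are finitely presented.

\begin{theorem}\label{thm:noncompact}
There is a finitely presented subgroup $K$ of a direct product of free groups, with quadratic Dehn function, such that no algorithm decides whether an element of $K$ is a commutator in $K$. The $(1,1)$-isoperimetric function of a compact 2-complex with fundamental group $K$ has no recursive upper bound.
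\end{theorem}

\subsection{The trick for words}
We first sketch the method for a system of equations $xy=z$ among words, whose coefficients have length at most $m$.

Consider a shortest solution, and fix a large constant $L$. Take the first and last $Lm$ letters of each variable as ``anchors'', and cut every variable at both ends of every occurrence of an anchor. Minimality forbids the anchors from being highly periodic, so a subword of length $Lm$ contains boundedly many cuts. In an equation $xy=z$, the cuts of $z$ agree with those of $x$ and $y$ except near the junction. Now regard the pieces as new letters. The coefficients and the discrepancies at the junctions become words of bounded length, so we have solved one of \emph{finitely many} systems. Each solvable system on this finite list has a solution with boundedly many letters, and each letter that is needed stands for a word of length $O(m)$.

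When some generators commute, a word becomes a partially ordered set. The junction is then no longer a point, letters that are adjacent to it can be arbitrarily far apart, and pieces cut out along different chains can overlap. Most of the paper is devoted to these difficulties. The cutting must also be canonical, since passing to a finite index subgroup introduces symmetries that may exchange commuting generators.

\subsection{Related results}
Polynomial bounds for solutions of quadratic equations are known in free groups \cite{LM,KV}, and in torsion-free hyperbolic and toral relatively hyperbolic groups \cite{KMTV}. In the hyperbolic setting, a linear bound for a fixed system is what the shortening argument \cite{Sela} leads one to expect. Our concern is with groups containing direct products, where shortening one factor may lengthen another.

The conjugacy problem in compact special groups was treated by Crisp, Godelle, and Wiest \cite{CGW}. Diekert and Muscholl \cite{DM} proved that equations in right-angled Artin groups are decidable, and the solution sets are described in \cite{CK,DJKT}. These works do not give a linear bound in terms of the coefficients. Recently, Shen, Ushakov, and Wang \cite{SUW} proved that genus~$0$ equations in right-angled Artin groups are in NP, by a method that avoids bounding the lengths of solutions or the areas of diagrams.

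Several of our ingredients are borrowed. Shortening periodic factors of a solution goes back to Bulitko \cite{Bulitko}. Replacing factors of a solution by new letters is the basis of the compression methods of Plandowski--Rytter \cite{PR} and Je\.z \cite{Jez}, which were extended to partial commutation in \cite{DJKT}. Decompositions that agree away from boundedly many places are in the spirit of canonical representatives \cite{RS}. Handling finite extensions by twisted equations follows Dahmani and Guirardel \cite{DG}.

Regarding Theorem~\ref{thm:noncompact}, the commutator problem is undecidable in some nilpotent groups \cite{Romankov}, and general systems over free groups become undecidable when abelian constraints are imposed \cite{CG}. There are groups with quadratic Dehn function and unsolvable conjugacy problem \cite{OS}. In contrast, our group $K$ is residually free, and has solvable conjugacy problem by \cite{BHMS}.

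\subsection{Further directions}
Our constant $C$ comes from a finiteness argument, and we do not estimate it. In particular, Corollary~\ref{cor:surfaces} is not uniform in $g$ and $n$. The proof also requires that $G$ itself, and not only a finite index subgroup, act cocompactly on the cube complex.

\begin{question}
Does Theorem~\ref{thm:main} hold for all Coxeter groups? Does it hold for mapping class groups, where the case of conjugacy is due to Tao \cite{Tao}?
\end{question}

\subsection{Structure of the paper}
In Section~\ref{sec:classical} we define diagrams, and recall standard facts about traces and special cube complexes. In Section~\ref{sec:linear} we reduce Theorem~\ref{thm:main} to a statement about traces, and control the periodic factors of a shortest solution. In Section~\ref{sec:cells} we use ``anchors'' to cut a solution into ``cells'', and complete the proof. Section~\ref{sec:noncompact} contains the proof of Theorem~\ref{thm:noncompact}, and can be read independently.

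\section{Classical statements}\label{sec:classical}

\subsection{Diagrams}

\begin{definition}
Let $X$ and $Y$ be compact combinatorial 2-complexes with $X$ connected, and let $Z$ be a subgraph of $Y^1$. A \emph{$Y$-diagram} in $X$ is a map $Y^1\to X^1$ sending vertices to vertices and edges to edge paths, together with a disc diagram for the image of the boundary path of each 2-cell. Its \emph{area} is the total number of 2-cells in these disc diagrams. Its \emph{boundary} is its restriction to $Z$, whose \emph{length} is the total length of the images of the edges of $Z$.

The \emph{$(Y,Z)$-isoperimetric function} sends $m$ to the least $a$ such that every boundary of a $Y$-diagram having length at most $m$ is the boundary of a $Y$-diagram of area at most $a$.
\end{definition}

We obtain $f_{gn}$ by taking $Y$ to be the orientable surface of genus $g$ with $n$ boundary circles, with its standard cell structure having one 2-cell, and $Z=\partial Y$. Note that the diagrams may be singular.

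\subsection{Traces}
Fix a finite simplicial graph $\Gamma$ with $\nu\geq 1$ vertices, called \emph{colours}. Each colour $v$ has two \emph{letters} $v^{\pm1}$. Two colours are \emph{dependent} if they are equal or nonadjacent. Let $M$ be the monoid of words in the letters, modulo commutation of letters with adjacent colours. Its elements are \emph{traces}. The \emph{support} $\supp x$ is the set of colours in $x$, and $|x|_v$ is the number of letters of colour $v$. A trace is \emph{reduced} if it has no factor $aa^{-1}$. Reduced traces are in bijection with the elements of the right-angled Artin group $A$ of $\Gamma$.

We regard a trace as a labelled partially ordered set of \emph{positions}. The order is generated by declaring $p<q$ when $p$ occurs before $q$ and their colours are dependent. In particular, the positions of each colour form a chain. The words representing a trace are its \emph{linearisations}, its prefixes are its \emph{ideals} (downward closed subsets), and its factors are its convex subsets. The \emph{components} of a set of positions are taken with respect to dependence, so there are at most $\nu$ of them. A set with one component is \emph{connected}. Two words represent the same trace if and only if they have the same projection to each pair of dependent letters. See \cite{DR} for these facts.

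A reduced trace, read from any vertex, labels a geodesic in the universal cover of the Salvetti complex of $A$. Its positions correspond to the hyperplanes crossed. Two positions are comparable if and only if their hyperplanes do not cross, and $q$ lies strictly between $p$ and $r$ if and only if its hyperplane separates theirs. Hyperplanes that cross have adjacent colours. The existence of medians gives:

\begin{lemma}\label{lem:median}
If $x,y,z$ are reduced traces with $xy=z$ in $A$, then there are reduced traces $a,b,c$ such that $x=ab$, $y=b^{-1}c$, and $z=ac$ in $M$.
\end{lemma}

We will also use the following theorem of Fine and Wilf \cite{FW}.

\begin{lemma}\label{lem:FW}
A word of length at least $i+j$ having periods $i$ and $j$ has period $\gcd(i,j)$.
\end{lemma}

\subsection{Special cube complexes}
A nonpositively curved cube complex $W$ is \emph{special} if its hyperplanes are embedded and two-sided, and do not directly self-osculate or inter-osculate. This property passes to covers. Let $\Gamma$ be the crossing graph of the hyperplanes of $W$, and label each oriented edge by its dual co-oriented hyperplane.

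\begin{theorem}[\cite{HW}]\label{thm:HW}
If $W$ is special, then the labelling defines a local isometry from $W$ to the Salvetti complex of $\Gamma$. It lifts to a convex embedding of universal covers.
\end{theorem}

\section{Linearity of shortest solutions}\label{sec:linear}

Let $\Phi$ be a finite group permuting the letters, compatibly with inversion and commutation. Then $\Psi=\Phi\times\Z/2$ acts on $M$, where $\Z/2$ acts by the anti-automorphism $x\mapsto x^{-1}$.

\begin{definition}
A \emph{trace system} $\cS$ consists of:
\begin{enumerate}
\item finitely many variables, some of which are designated as \emph{parameters};
\item finitely many equations, each of the form $xy=z$ or $y=\psi(x)$ with $\psi\in\Psi$;
\item a homomorphism $\mu:M\to Q$ to a finite monoid, and a \emph{constraint} $\mu(x)=q_x$ for each variable $x$, such that $\mu^{-1}(q_x)$ consists of reduced traces.
\end{enumerate}
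\end{definition}

\begin{theorem}\label{thm:trace}
For each trace system $\cS$ there is a constant $C$ such that the following holds for all $m\geq1$. If $\cS$ has a solution in $M$ in which each parameter has length at most $m$, then it has a solution with the same values of the parameters in which each variable has length at most $Cm$.
\end{theorem}

\noindent{\bf Organisation of the proof:} In Section~\ref{sub:reduction} we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:trace}. We then fix a shortest solution of $\cS$. Its minimality is used only to obtain Corollary~\ref{cor:overlap}, which says that a long factor cannot overlap many copies of itself. Theorem~\ref{thm:trace} is deduced from this in Section~\ref{sec:cells}.

\subsection{From groups to traces}\label{sub:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ act on $\widetilde W$ as in the definition. Choose a finite index normal subgroup $G_0$ acting freely with $W=G_0\backslash\widetilde W$ special. We may assume that $G$ is infinite. Let $\Gamma$ be the crossing graph of $W$. The group $\Phi=G/G_0$ acts on $W$, and hence on the letters. Fix a vertex $o\in\widetilde W$ with image $\bar o\in W$.

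For $g\in G$, let $\varphi_g$ be its image in $\Phi$, and let $w(g)$ be the trace labelling a geodesic from $o$ to $go$. By Theorem~\ref{thm:HW} this trace is well-defined and reduced, and it determines $go$. Its length is comparable to $|g|$, up to additive and multiplicative constants. We have $w(gh)=w(g)\,\varphi_g(w(h))$ in $A$. Conversely, suppose that a reduced trace $w$ labels a path in $W$ from $\bar o$ to $\varphi\bar o$. Since $G_0$ acts freely and transitively on each fibre, there is a unique $g$ with $\varphi_g=\varphi$ and $w(g)=w$. Together with Lemma~\ref{lem:median}, this shows that $gh=k$ if and only if $\varphi_g\varphi_h=\varphi_k$ and there are reduced traces $a,b,c$ with
\begin{equation}\label{eq:tripod}
w(g)=ab,\qquad \varphi_g(w(h))=b^{-1}c,\qquad w(k)=ac.
\end{equation}
Moreover, $g=1$ if and only if $\varphi_g=1$ and $w(g)$ is empty.

We now define $\mu$. Each letter determines a partial map of $W^0$, by following the edge with that label. Commuting letters give commuting partial maps, since the labelling is a local isometry. Let $\mu(x)$ record the partial map given by $x$, and whether $x$ is reduced. If $x$ is reduced, let it also record $\supp x$ and the letters at the minimal and at the maximal positions of $x$. These data for $x$ and $y$ determine the data for $xy$, so $\mu$ is a homomorphism onto a finite monoid.

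After adding unknowns, we may assume that $\Sigma$ consists of conditions $xy=z$, $x=1$, and $x\neq1$. Given a solution, form a trace system as follows. It has a variable $w(x)$ for each unknown $x$ and a parameter $w(p_j)$ for each $j$. For each product it has the equations \eqref{eq:tripod}, written with auxiliary variables. Every variable is constrained to have the $\mu$-value that it has in the given solution, and the elements $\varphi_x$ are held fixed. By the above, each solution of this trace system with the same parameters yields a solution of $\Sigma$ with the same $p_j$. Only finitely many trace systems arise in this way, so Theorem~\ref{thm:trace} completes the proof.
\end{proof}

\begin{corollary}\label{cor:diagrams}
If $\pi_1X$ is virtually cospecial, then for every pair $(Y,Z)$, the $(Y,Z)$-isoperimetric function for $X$ is at most quadratic. It is at most linear if $\pi_1X$ is also hyperbolic.
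\end{corollary}

\begin{proof}
Choose paths from a base vertex to the vertices of $X$, so each edge path determines an element of $\pi_1X$. Let $\Sigma$ have a coefficient for each edge of $Z$, an unknown for each other edge of $Y$, and an equation for each 2-cell. A map $Z\to X^1$ of length $m$ extends over $Y$ exactly when $\Sigma$ is solvable. By Theorem~\ref{thm:main}, it then has an extension sending each edge to a path of length $O(m+1)$. Fill in each 2-cell using the Dehn function of $X$. This is at most quadratic for a CAT(0) group, and linear for a hyperbolic group \cite{BH}.
\end{proof}

\subsection{Runs}\label{sub:runs}
In this subsection $s$ is a connected trace with $s^2$ reduced, and $t,t'$ denote elements of the orbit $\Psi s$. All powers of $t$ are reduced. Let $t^\Z$ be the bi-infinite trace made of \emph{copies} $t_i$ of $t$, and let $\tau$ be the \emph{shift} taking $t_i$ to $t_{i+1}$. It moves each position of colour $v$ forward by $|t|_v$ places in its chain.

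\begin{remark}\label{rem:thick}
Since $t$ is connected, each position of $t_i$ is below each position of $t_j$ when $j\geq i+\nu$. Hence a finite convex set $R\subset t^\Z$ contains at least $|R|/|s|-2\nu$ consecutive copies.

Suppose that $\supp R=\supp t$, and let $J_0$ consist of the positions that precede $R$ in their own colour. By convexity, $J_0$ and $J_1=J_0\cup R$ are ideals. Thus $R=J_1-J_0$.
\end{remark}

\begin{remark}\label{rem:direction}
If a geodesic crosses two disjoint hyperplanes, then the direction in which it crosses one determines both their order and the direction in which it crosses the other. So if two geodesics cross a set of hyperplanes that is connected as a set of positions of one of them, then, after reversing one geodesic if necessary, they induce the same labels and the same order on this set.
\end{remark}

An \emph{axis} is a bi-infinite geodesic labelled $t^\Z$ for some $t\in\Psi s$. Its \emph{family} is the set of hyperplanes that it crosses. The reverse of an axis is an axis. Let $\kappa=2\nu+2$.

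\begin{lemma}\label{lem:axes}
Suppose that two axes both cross a finite set $T$ of hyperplanes, which is convex for both, and that $|T|\geq\kappa|s|$. Then they have the same family, and their shifts are equal or inverse.
\end{lemma}

\begin{proof}
Let the axes be labelled $t^\Z$ and $t'^{\,\Z}$. By Remark~\ref{rem:thick}, $T$ contains two consecutive copies of $t$ and two of $t'$. In particular $T$ is connected, so by Remark~\ref{rem:direction} we may regard it as a common factor of $t^\Z$ and $t'^{\,\Z}$. Also $\supp t=\supp T=\supp t'$.

Let $u\neq v$ be dependent colours in the support. The projection of $T$ to these colours is a word with periods $|t|_u+|t|_v$ and $|t'|_u+|t'|_v$, and its length is at least their sum. Lemma~\ref{lem:FW} gives $|t|_u/|t'|_u=|t|_v/|t'|_v$. As the support is connected and $|t|=|t'|$, we have $|t|_v=|t'|_v$ for all $v$.

Let $t_0\subset T$ be a copy of $t$. It is convex in $t'^{\,\Z}$ and has $|t'|_v$ positions of each colour $v$. So it equals $\tau'J-J$ for an ideal $J$ of $t'^{\,\Z}$, where $\tau'$ is the shift. Relinearising, we may assume that the second axis is also labelled $t^\Z$, with $t_0$ as one of its copies.

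Let $a,a'$ be the vertices at which the two axes begin to read $t_0$. A hyperplane separating $a$ from $a'$ does not belong to $t_0$. It therefore separates the two subpaths labelled $t_0$, and crosses every hyperplane of $t_0$. So every colour of $a^{-1}a'$ is adjacent to every colour of $t$, and the two axes cross the same hyperplanes. The shifts agree because $|t|_v=|t'|_v$.
\end{proof}

\begin{definition}
Let $x$ be a reduced trace. Each family determines a \emph{run} $R$ of $x$, consisting of the positions whose hyperplanes lie in that family. Its \emph{exponent} is $n(R)=|R|/|s|$. Put $\lambda=\kappa+2\nu$ and $n_0=2\lambda+2\nu$. The run is \emph{long} if $n(R)\geq n_0$.
\end{definition}

The runs do not depend on the vertex from which $x$ is read, and they are respected by $\Psi$. If $z=xy$ is reduced, then the runs of $x$ and $y$ are the intersections of the runs of $z$ with $x$ and $y$. A geodesic that crosses two hyperplanes crosses every hyperplane separating them, so a run is convex both in $x$ and in its axis. By Remark~\ref{rem:direction}, a long run is identified with a factor of some $t^\Z$. By Lemma~\ref{lem:axes}, its shift $\tau$ is well-defined.

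A long run $R$ contains $2\lambda$ consecutive copies, so for each $p\in R$ at least one of $\tau^{\lambda}p$ and $\tau^{-\lambda}p$ lies in $R$. We say that $p$ is \emph{deep} if both do.

\begin{lemma}\label{lem:deep}
\leavevmode
\begin{enumerate}
\item A deep position of a long run lies in no other long run.
\item If $z=xy$ is reduced, then at most $2\nu$ runs $R$ of $z$ meet both $x$ and $y$ and have $R\cap x$ or $R\cap y$ long.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that long runs $R,R'$ with shifts $\tau,\tau'$ contain $p$, and that $\tau^\lambda p\in R$ and $\tau'^{\lambda}p\in R'$. These two positions have the same colour. If $q$ is the smaller, then all positions from $p$ to $q$ lie in $R\cap R'$, and there are at least $\kappa|s|$ of them by Remark~\ref{rem:thick}. Hence $R=R'$ by Lemma~\ref{lem:axes}. The same holds with $-\lambda$ in place of $\lambda$. This proves (1).

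For (2), suppose that $R\cap x$ is long and that $R\cap y$ has a position of colour $v$. By convexity, $R$ contains the last position $p$ of colour $v$ in $x$. As $\tau^\lambda p\notin R\cap x$, we have $\tau^{-\lambda}p\in R$. So $v$ determines $R$. The case where $R\cap y$ is long is symmetric.
\end{proof}

\begin{construction}[Shortening runs]\label{cnst:shorten}
A \emph{slab} of \emph{thickness} $k$ in a long run $R\subset t^\Z$ is a set of deep positions of the form $\tau^kJ-J$, where $J$ is a nonempty proper ideal of $t^\Z$. Write $R=J_1-J_0$ as in Remark~\ref{rem:thick}. Deleting the slab from $R$ leaves the trace
\[ (J-J_0)\cdot(J_1-\tau^kJ)\ =\ (J-J_0)\cdot(\tau^{-k}J_1-J)\ =\ \tau^{-k}J_1-J_0, \]
which does not depend on $J$. Deleting two slabs of total thickness $k$, one preceding the other in every colour, gives the same trace. To see this, delete the later slab first.

Now delete slabs of prescribed total thickness from each long run of $x$. The resulting trace $x^-$ does not depend on the choice of slabs. Indeed, each long run $R$ is a factor, say $x=aRb$, and by Lemma~\ref{lem:deep} the slabs of the other runs lie in $a$ and $b$. So the choices can be changed one run at a time.
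\end{construction}

\subsection{Periodicity in a shortest solution}

\begin{notation}
Fix $\cS$, $m$, and values of the parameters as in Theorem~\ref{thm:trace}. Fix a solution of least total length with these values, and identify each variable with its value. A quantity is \emph{bounded} if it has a bound depending only on $\Gamma$, $\Psi$, and $\cS$.

Let $r$ be the number of equations, and choose $\omega\geq1$ so that $q^\omega$ is idempotent for all $q\in Q$. We use the constants
\[ D=5^{4\nu r},\qquad N_0=4D(n_0+\omega),\qquad N=N_0+2\nu,\qquad L=4D. \]
\end{notation}

\begin{proposition}\label{prop:powers}
No variable has a factor $s^n$ with $s$ connected, $n\geq N_0$, and $n|s|>2Dm$.
\end{proposition}

\begin{proof}
Suppose otherwise, and consider the runs determined by $s$ in all of the variables. The factor lies in a run $R_*$ with $n_*=n(R_*)\geq N_0$ and $|R_*|>2Dm$.

For each equation $xy=z$, list the exponents $n(R\cap x)$ and $n(R\cap y)$ for the runs $R$ in Lemma~\ref{lem:deep}(2). This gives at most $4\nu r$ numbers. By Dirichlet's theorem on simultaneous approximation, there is an integer $1\leq q\leq D$ such that, with $\theta=q/n_*$, the product of $\theta$ with each listed number is within $\frac15$ of an integer. Note that $\theta\leq 1/(4(n_0+\omega))$. For each run $R$ define
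\[ k(R)\ =\ \omega\,\big\lfloor \theta\, n(R)+\tfrac12\big\rfloor. \]
If $k(R)>0$, then $n(R)\geq 2(n_0+\omega)$ and $k(R)\leq 2\omega\theta\, n(R)\leq n(R)/2$. So $R$ is long, and contains at least $n(R)-n_0\geq k(R)+\omega$ consecutive copies consisting of deep positions. We can therefore apply Construction~\ref{cnst:shorten} with thicknesses $k(R)$ to each variable $x$. We claim that the traces $x^-$ form a solution.

The constraints hold since $\mu(t^{k+\omega})=\mu(t^\omega)$ when $\omega$ divides $k$. The equations $y=\psi(x)$ hold since $\Psi$ respects runs, exponents, and slabs. For an equation $xy=z$ and a run $R$ of $z$, we have
\[ k(R)=k(R\cap x)+k(R\cap y). \]
This is clear if one part is empty. If neither part is long, then all three terms vanish. Otherwise it follows from the choice of $\theta$, since $n(R)=n(R\cap x)+n(R\cap y)$. So the slabs chosen in $x$ and $y$ together form a valid choice for $z$, and $x^-y^-=z^-$.

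A run $R$ of a parameter has $\theta\, n(R)\leq Dm/|R_*|<\frac12$, so the parameters are unchanged. But $k(R_*)=\omega q>0$, contradicting minimality.
\end{proof}

\begin{definition}
Let $v_0<v_1<\cdots$ be the positions of colour $v$ in a trace. For $a\leq b$, the \emph{interval} $[a,b]$ of colour $v$ is the set of positions $p$, of any colour, with $v_a\leq p\leq v_b$. An \emph{occurrence} of an interval $U$ in a trace is an interval that is equal to $U$ as a trace. A set of positions is \emph{light} if it has at most $Lm$ elements, and \emph{heavy} otherwise.
\end{definition}

Intervals are convex, and an interval of a factor of $x$ is an interval of $x$. We say that $U=[0,j]$ has \emph{period} $d\geq 1$ if $[0,j-d]$ and $[d,j]$ are equal as traces. The isomorphism between them then carries each $[a,b]$ to $[a+d,b+d]$.

\begin{lemma}\label{lem:period}
Suppose that $U=[0,j]$ has period $d$, where $j/d\geq2\nu+2$. Then $U$ has a factor $s^n$ with $s$ connected, $n\geq j/d-\nu$, and $|U|\leq 2n|s|$.
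\end{lemma}

\begin{proof}
The supports of the intervals $[0,id]$ increase with $i$, so $\supp[0,kd]=\supp[0,(k+1)d]$ for some $k<\nu$. Let $i\geq k$ and $id\leq b\leq\min\{j,(i+1)d\}$, and put $a=(i-k)d$. By periodicity, $\supp[a,b]=\supp[a,id]$. We claim that
\begin{equation}\label{eq:layers}
[0,b]-[0,id]\ =\ [a,b]-[a,id].
\end{equation}
Suppose that $p$ lies in the left side and $p\not\geq v_a$. Join $p$ to $v_b$ by an increasing chain in which consecutive positions are dependent, and let $p'$ be its last term with $p'\not\geq v_a$. The next term lies in $[a,b]$, so $p'$ is dependent on some $p''\in[a,id]$. We cannot have $p'\geq p''$. Hence $p\leq p'<p''\leq v_{id}$, which is a contradiction. This proves \eqref{eq:layers}.

Let $\Lambda_i=[0,(i+1)d]-[0,id]$ for $0\leq i<\lfloor j/d\rfloor$, and let $s=\Lambda_k$. This trace is connected, since it is convex and has a greatest element. By \eqref{eq:layers} and periodicity, $\Lambda_i=s$ for all $i\geq k$. These sets form a factor $s^n$ with $n=\lfloor j/d\rfloor-k\geq j/d-\nu$.

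Periodicity embeds each $\Lambda_i$ in the next, and \eqref{eq:layers} embeds $U-[0,\lfloor j/d\rfloor d]$ in $s$. Counting also the position $v_0$, we get $|U|\leq(j/d+2)|s|\leq2n|s|$.
\end{proof}

\begin{corollary}\label{cor:overlap}
Let $U$ be a heavy interval of colour $v$. In any variable, each position of colour $v$ lies in at most $N$ occurrences of $U$.
\end{corollary}

\begin{proof}
Let $U=[0,j]$. Among $N+1$ occurrences containing a common position of colour $v$, two begin $d$ places apart with $1\leq d\leq j/N$. Their overlap shows that $U$ has period $d$. Lemma~\ref{lem:period} then gives a factor $s^n$ with $n\geq N_0$ and $n|s|>Lm/2=2Dm$. This contradicts Proposition~\ref{prop:powers}.
\end{proof}

\section{Anchors, windows, and cells}\label{sec:cells}

\subsection{Anchors and windows}
A \emph{gap} is a pair of consecutive positions of the same colour. An \emph{anchor} is a heavy interval $[a,b]$ with a distinguished gap $(e,e+1)$, such that its two \emph{halves} $[a,e]$ and $[e+1,b]$ are light.

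A maximal light interval $[e,f]$ of a variable has up to two \emph{end anchors}. These are $[e-1,f]$ with the gap $(e-1,e)$, and $[e,f+1]$ with the gap $(f,f+1)$, whenever these positions exist in that variable.

\begin{construction}[Choosing anchors]\label{cnst:anchors}
Consider an equation $xy=z$ and a colour $v$ occurring in both $x$ and $y$. Number the positions of colour $v$ in $z$, and let the $c$-th be the last one in $x$. Let $[a,c]$ be the longest light interval ending at $c$, and let $[c+1,b]$ be the longest light interval starting at $c+1$. These two intervals are \emph{windows}. If $[a,b]$ is light, then it is also a window. We choose the following anchors:
\begin{enumerate}
\item the end anchors of $[a,c]$ in $x$, and of $[c+1,b]$ in $y$;
\item the interval $[a,b]$ with the gap $(c,c+1)$, if it is heavy;
\item for each window $I$ and each colour $u$ in $I\cap x$, the end anchors of one maximal light interval of colour $u$ in $x$ that contains all positions of colour $u$ in $I\cap x$; and likewise for $y$.
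\end{enumerate}
The interval in (3) exists because $I\cap x$ is light and convex. Do this for all such equations and colours, and close up under $\Psi$. This gives a bounded number of \emph{chosen} anchors.
\end{construction}

A gap of a variable is \emph{marked} if it is the distinguished gap of an occurrence of a chosen anchor in that variable. The marked gaps divide the chain of each colour into subchains, and the intervals spanned by these are the \emph{segments}. A position is \emph{covered} if it lies in a light segment of some colour.

\begin{lemma}\label{lem:junction}
Let $xy=z$ be an equation.
\begin{enumerate}
\item Every gap marked in $x$ or $y$ is marked in $z$. The other marked gaps of $z$, which we call \emph{new}, are bounded in number.
\item A position of $x$ or $y$ is covered in that variable if and only if it is covered in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
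An occurrence in $x$ or $y$ is an occurrence in $z$. Any other occurrence in $z$ begins in $x$ and ends in $y$. So it contains the positions $c$ and $c+1$ of its colour, in the notation of Construction~\ref{cnst:anchors}. Now (1) follows from Corollary~\ref{cor:overlap}.

Suppose that such an occurrence marks a new gap $(e-1,e)$ with $e\leq c$. Then $[e,c]$ lies in a half of the anchor, so it is light and $e\geq a$. The gap $(a-1,a)$, if it exists, is already marked in $x$, so $e>a$. By symmetry, all new gaps lie inside $[a,b]$.

It follows that outside $[a,b]$, the segments of colour $v$ in $z$ are those of $x$ and $y$. Inside $[a,b]$, each segment of colour $v$ in $x$, $y$, or $z$ lies in a window, since $(c,c+1)$ is marked in $z$ when $[a,b]$ is heavy. For a colour missing from $x$ or $y$, all of the segments agree. Hence (2) holds for positions lying in no window.

Finally, let $p$ be a position of colour $u$ in a window, say with $p\in x$. The segment of colour $u$ containing $p$ in $x$ is light, because of the anchors of type (3). The segment of colour $u$ containing $p$ in $z$ is either the same, or lies in a window. So $p$ is covered in both.
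\end{proof}

\subsection{Cells}
Segments of different colours may overlap, so we cannot use them as letters. We use a common refinement instead. The \emph{atoms} of a collection of ideals are the classes of positions that lie in exactly the same members of the collection.

\begin{definition}
For a variable $x$, let $\cJ(x)$ consist of the ideals
\[ \{p: p\leq v_f\}\quad\text{and}\quad\{p: p\not\geq v_e\} \]
for all segments $[e,f]$ of all colours $v$. Each segment is a union of atoms of $\cJ(x)$, and hence so is the set of covered positions. The \emph{cells} of $x$ are the components of the covered atoms, together with the individual uncovered positions.
\end{definition}

Every cell is light and connected. Let $\widehat M$ be the partially commutative monoid with a generator $\langle c\rangle$ for each light connected trace $c$, where $\langle c\rangle$ and $\langle c'\rangle$ commute when no colour of $c$ is dependent on a colour of $c'$. The group $\Psi$ acts on $\widehat M$, and there is an equivariant \emph{expansion} homomorphism $h:\widehat M\to M$ with $h(\langle c\rangle)=c$.

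A partition of a trace into light connected sets is \emph{admissible} if some linearisation lists each part consecutively. Replacing each part $c$ by $\langle c\rangle$ gives the \emph{contraction}, an element of $\widehat M$. It does not depend on the linearisation, since two parts containing dependent positions always appear in the same order.

The partition into cells is admissible. Indeed, if $p<q$ lie in different atoms, then $p$ lies in strictly more of the ideals than $q$. So we can list the atoms in decreasing order of the number of ideals containing them, and list the components of each covered atom one after another. Let $\hat x$ be the resulting contraction of $x$. Every step of the construction respects $\Psi$, so $y=\psi(x)$ implies $\hat y=\psi(\hat x)$.

\begin{remark}\label{rem:parameters}
If $x$ is a parameter, then $\hat x$ has bounded length. Indeed, $x$ is light, so it has no marked gaps and all of its positions are covered. Thus $|\cJ(x)|\leq2\nu$, and there are at most $\nu4^\nu$ cells.
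\end{remark}

A \emph{split} replaces an element $a\langle c\rangle b$ of $\widehat M$ by $a\langle c_1\rangle\cdots\langle c_k\rangle b$, where $c=c_1\cdots c_k$ in $M$ and $k\leq2\nu$. To \emph{cut} an admissible partition along an ideal $J$ is to replace each part $c$ by the components of $c\cap J$ and of $c-J$.

\begin{lemma}\label{lem:cut}
Cutting along an ideal gives an admissible partition, and changes the contraction by at most $\nu^2$ splits.
\end{lemma}

\begin{proof}
In a linearisation listing the parts consecutively, relist each part $c$ with the components of $c\cap J$ first, followed by those of $c-J$. This proves admissibility, and each part that is properly divided accounts for one split.

Such a part is connected, so it contains dependent positions $p\in J$ and $q\notin J$. Suppose that a later part contains $p'\in J$ and $q'\notin J$ with the same colours as $p$ and $q$. Then $q$ and $p'$ are dependent, so $q<p'$, and hence $q\in J$. This is a contradiction. So at most $\nu^2$ parts are properly divided.
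\end{proof}

\begin{proposition}\label{prop:splits}
For each equation $xy=z$, the elements $\hat x\hat y$ and $\hat z$ can be transformed into a common element of $\widehat M$ by a bounded number of splits.
\end{proposition}

\begin{proof}
Let $\cJ'$ be the collection of ideals of $z$ consisting of $x$, the members of $\cJ(x)$, and the sets $x\cup J$ with $J\in\cJ(y)$. Its atoms are those of $x$ and of $y$. The cells of $x$ and $y$ form an admissible partition of $z$, whose contraction is $\hat x\hat y$.

For a set $\sigma$ of colours, let $E_\sigma$ be the downward closure in $x$ of the positions with colour in $\sigma$. Let $F_\sigma$ be the analogous upward closure in $y$. Let $\cB$ consist of the following ideals of $z$: the ideal $x$, the ideals $E_\sigma$ and $z-F_\sigma$ for all $\sigma$, and the ideals $\{p\leq v_e\}$ and $\{p\not\geq v_{e+1}\}$ for each new gap $(v_e,v_{e+1})$. The size of $\cB$ is bounded, by Lemma~\ref{lem:junction}(1).

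We claim that $\cJ(z)\cup\cB$ and $\cJ'\cup\cB$ have the same atoms. Since $x\in\cB$, it suffices to compare their restrictions to $x$ and to $y$. By symmetry we consider only $x$.

Consider a member of $\cJ(x)$. It is the restriction of a member of $\cJ(z)$, unless it is $\{p\leq v_f\}$ with $v_f$ the last position of colour $v$ in $x$. In that case it equals $E_{\{v\}}$.

Conversely, consider a member of $\cJ(z)$. If it is defined by a position of $x$, then either it restricts to a member of $\cJ(x)$, or it comes from a new gap and lies in $\cB$. If it is $\{p\not\geq v_e\}$ with $v_e\in y$, then it contains $x$. If it is $\{p\leq v_f\}$ with $v_f\in y$, then it restricts to $E_\sigma$, where $\sigma$ consists of the colours dependent on a colour of $\{p\in y:p\leq v_f\}$. This proves the claim.

By Lemma~\ref{lem:junction}(2), the covered positions also agree. Therefore, cutting along all members of $\cB$ turns the cells of $z$, and the cells of $x$ and $y$, into the same partition. Now apply Lemma~\ref{lem:cut}.
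\end{proof}

\subsection{Finitely many systems}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
We record the above as a system $\widehat\cS$ over $\widehat M$. It has an unknown $\xi_x$ for each variable $x$ of $\cS$, with the constraint $\mu(h(\xi_x))=q_x$, and the following equations.
\begin{enumerate}
\item For each parameter $x$, the equation $\xi_x=\hat x$, where the right side is a constant.
\item For each equation $y=\psi(x)$, the equation $\xi_y=\psi(\xi_x)$.
\item For each equation $xy=z$, equations describing the two sequences of splits in Proposition~\ref{prop:splits}. Each split is written as $\alpha\langle c\rangle\beta\to\alpha\langle c_1\rangle\cdots\langle c_k\rangle\beta$, with new unknowns $\alpha,\beta$ and with the actual generators $\langle c\rangle,\langle c_i\rangle$ as constants. The equations say that the two sequences begin at $\xi_x\xi_y$ and $\xi_z$, that each split begins where the previous one ends, and that the two sequences end at the same element.
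\end{enumerate}
This system has a solution with $\xi_x=\hat x$. A split does not change the image under $h$. Hence \emph{every} solution of $\widehat\cS$ expands to a solution of $\cS$ with the given parameters.

By Remark~\ref{rem:parameters} and Proposition~\ref{prop:splits}, the total length of the equations of $\widehat\cS$ is bounded. Let $\cC$ be the smallest $\Psi$-invariant set of generators containing those that appear in the equations, and containing $\langle a\rangle$ for each letter $a$ of $M$. Then $|\cC|$ is bounded. Consider the endomorphism of $\widehat M$ that fixes $\cC$ and sends each other generator $\langle a_1\cdots a_i\rangle$ to $\langle a_1\rangle\cdots\langle a_i\rangle$. It is well-defined and $\Psi$-equivariant, and it preserves expansions. Applying it, we see that $\widehat\cS$ has a solution in the submonoid generated by $\cC$.

As a system over this submonoid, $\widehat\cS$ is determined by its equations and constraints, the action of $\Psi$ on $\cC$, and the support and $\mu$-value of each generator in $\cC$. Up to renaming, these data range over a finite set that depends only on $\Gamma$, $\Psi$, and $\cS$. Choose a solution for each solvable member of this set, and let $C'$ be the greatest length of an unknown in these solutions.

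Thus $\widehat\cS$ has a solution in which each $\xi_x$ is a product of at most $C'$ generators. Each generator expands to a trace of length at most $Lm$. The Theorem follows with $C=C'L$.
\end{proof}

\section{Noncompact special complexes}\label{sec:noncompact}

In this section we prove Theorem~\ref{thm:noncompact}. A subgroup of a product of free groups is the fundamental group of a cover of a product of graphs, and such a cover is special. The idea is that the solutions of $[x,y]=[a,b]$ in a free group realise all of $\mathrm{SL}_2(\Z)$, while passing to a kernel imposes linear relations among the matrices from different factors.

\begin{lemma}\label{lem:determinants}
There is a system of homogeneous linear relations with integer coefficients
\begin{equation}\label{eq:linear}
\sum_{i=0}^{l-1}\big(\alpha_{ji}\,\rho_i+\beta_{ji}\,\rho_i'\big)=0,\qquad 1\leq j\leq d,
\end{equation}
in unknown vectors $\rho_i,\rho_i'\in\Z^2$, with $l\geq d+2\geq4$, and a nonrecursive set $P$ of positive integers, such that the following holds. For $n\geq1$, there is a solution with $\det(\rho_0,\rho_0')=n$ and $\det(\rho_i,\rho_i')=1$ for $i\geq1$ if and only if $n\in P$. In that case there is such a solution with $\rho_0=(n,0)$ and $\rho_0'=(0,1)$.
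\end{lemma}

\begin{proof}
Let $P$ be recursively enumerable but not recursive. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is a finite system of equations of the forms $t_i=1$, $t_i+t_j=t_k$, and $t_it_j=t_k$ that has an integer solution with $t_0=n$ exactly when $n\in P$. Introduce vectors $e,f,u_i,v_i\in\Z^2$ subject to
\[ \det(e,f)=\det(e,\,f+u_i)=\det(e+v_i,\,f)=\det(e+u_i+v_i,\,e+f)=1. \]
After applying an element of $\mathrm{SL}_2(\Z)$, the first condition lets us assume that $e=(1,0)$ and $f=(0,1)$. The others then say precisely that $u_i=(t_i,0)$ and $v_i=(0,t_i)$ for some integer $t_i$. The three kinds of equation become
\[ u_i=e,\qquad u_i+u_j=u_k,\qquad \det(e+u_k+v_i,\,f+u_j)=1, \]
since the last determinant is $1+t_k-t_it_j$. The condition $t_0=n$ becomes $\det(u_0,f)=n$.

Let $\rho_i,\rho_i'$ be the arguments of these determinants, with $(\rho_0,\rho_0')=(u_0,f)$. The vectors $e,f,u_i,v_i$ are integer linear combinations of these arguments. Eliminating them, all conditions other than the values of the determinants take the form \eqref{eq:linear}. To arrange $l\geq d+2\geq4$, add trivial relations, and then add pairs of unknowns with zero coefficients.
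\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncompact}]
For $0\leq i<l$, let $F_i$ be free with basis $a_i,b_i,c_{i1},\dots,c_{id}$. Define $\phi:\prod_iF_i\to\Z^d$ by sending $a_i$ to $(\alpha_{ji})_j$, sending $b_i$ to $(\beta_{ji})_j$, and sending $c_{i1},\dots,c_{id}$ to the standard basis. Let $K=\ker\phi$. By \cite{ABILM}, if a homomorphism from a product of $l$ finitely generated free groups to $\Z^d$ is surjective on each factor, and $l\geq d+2\geq4$, then its kernel is finitely presented with quadratic Dehn function. This applies to $K$. For $n\geq1$, let
\[ w_n=\big([a_0^n,b_0],\,[a_1,b_1],\,\dots,\,[a_{l-1},b_{l-1}]\big)\in K, \]
where $[x,y]=xyx^{-1}y^{-1}$. We show that $w_n$ is a commutator in $K$ if and only if $n\in P$.

Suppose that $w_n=[x,y]$ with $x=(x_i)$ and $y=(y_i)$ in $K$. Let bars denote images in $H_1(F_i)$. Passing to the free nilpotent quotient of class two gives
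\[ \bar x_0\wedge\bar y_0=n\,\bar a_0\wedge\bar b_0\qquad\text{and}\qquad \bar x_i\wedge\bar y_i=\bar a_i\wedge\bar b_i\ \text{ for } i\geq1. \]
So $\bar x_i$ and $\bar y_i$ lie in the span of $\bar a_i$ and $\bar b_i$. Let $\rho_i$ list the exponent sums of $a_i$ in $x_i$ and $y_i$, and let $\rho_i'$ list those of $b_i$. These vectors have the determinants required in Lemma~\ref{lem:determinants}, and $\phi(x)=\phi(y)=0$ is exactly \eqref{eq:linear}. Hence $n\in P$.

Conversely, let $n\in P$, and take the solution from the last sentence of Lemma~\ref{lem:determinants}. Put $(x_0,y_0)=(a_0^n,b_0)$. The moves $(x,y)\mapsto(xy^{\pm1},y)$ and $(x,y)\mapsto(x,yx^{\pm1})$ preserve $[x,y]$, and act on exponent sums by generators of $\mathrm{SL}_2(\Z)$. Applying them to $(a_i,b_i)$, we find $x_i,y_i$ with $[x_i,y_i]=[a_i,b_i]$ that realise $\rho_i$ and $\rho_i'$. Then $x,y\in K$ by \eqref{eq:linear}, and $[x,y]=w_n$. A word for $w_n$ in the generators of $K$ can be found by enumeration, so the commutator problem in $K$ is undecidable.

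Finally, let $X$ be a compact 2-complex with $\pi_1X=K$, and let $w$ be a based loop. Then $w$ represents a commutator if and only if it bounds a genus one diagram of area at most $f_{11}(|w|)$. It bounds such a diagram of area at most $k$ if and only if, for some list $r_1,\dots,r_j$ of at most $k$ relators and inverses of relators, the equation
\[ w=[x,y]\,z_1r_1z_1^{-1}\cdots z_jr_jz_j^{-1} \]
is solvable in the free group $\pi_1X^1$. Solvability of quadratic equations in a free group is decidable \cite{CE}. So a recursive bound on $f_{11}$ would solve the commutator problem in $K$.
\end{proof}

\end{document}
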